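\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[authoryear,square]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\GH}{\textsc{Graph Homomorphism}\xspace}
\newcommand{\LGH}{\textsc{List Graph Homomorphism}\xspace}
\newcommand{\SI}{\textsc{Subgraph Isomorphism}\xspace}
\newcommand{\SAT}{\textsc{3-SAT}\xspace}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.95\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\par\medskip}

\title{A Short Proof of the Tight Lower Bound on Graph Homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cygan et al.\ that, under the Exponential Time Hypothesis (ETH), no algorithm tests for a homomorphism from an $n$-vertex graph to an $h$-vertex graph in time $h^{o(n)}$, for $h$ ranging from a constant to any polynomial in~$n$. The original proof has two technical parts: a balanced grouping of a sparse graph, and a chain of gadgets that simulates lists. We replace the first by two greedy colorings, and the second by the complement of a triangle-free graph spanned by $5$-cycles through one vertex. The tight bound for Subgraph Isomorphism follows. Since refutations of ETH have recently been announced, we also state the result as an unconditional reduction from 3-SAT.
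\end{abstract}

\section{Introduction}\label{sec:intro}

We give a simpler proof of the lower bounds of \citet{CFG} for \GH and \SI. We first recall the two problems and the earlier work on them.

\paragraph{\GH}
A \emph{homomorphism} from a graph $G$ to a graph $H$ is a map $V(G)\to V(H)$ that sends adjacent vertices to adjacent vertices. We write $G\to H$ when one exists.

\defproblem{\GH}{A graph $G$ on $n$ vertices and a graph $H$ on $h$ vertices.}{Determine whether $G\to H$.}

Exhaustive search examines $h^n$ maps. When $H$ is complete, the problem is graph coloring, and time $2^nn^{\cO(1)}$ suffices \citep{BHK}. For general $H$, \citet{FGKM} derived the lower bound $2^{\Omega(n\log h/\log\log h)}$ from ETH, and \citet{CFG} improved it to the tight bound $2^{\Omega(n\log h)}$. Their reduction was later reused for contraction problems \citep{FLMSZ}.

Two other reductions are close to ours. \citet{BKPSW} treat Kneser graphs as targets and obtain the bound $2^{\Omega(n\log\log h)}$. \citet{BCKM} prove a bound in terms of the degeneracy of~$H$. They shrink an instance by a factor $r$ using a target with $2^{\cO(r^2)}$ vertices, whereas the tight bound in terms of $h$ needs $2^{\cO(r)}$ vertices. We know of no earlier proof of the tight bound that is simpler than the original one.

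\paragraph{\SI}
Requiring the map to be injective gives the second problem.

\defproblem{\SI}{Graphs $G$ and $H$.}{Determine whether there is an injective homomorphism from $G$ to $H$.}

On $n$-vertex graphs exhaustive search takes time $2^{\cO(n\log n)}$. \citet{CFG} deduce a matching lower bound from the one for homomorphisms.

\paragraph{Our results.}
We reprove the main theorem of \citet{CFG}. Time-constructibility of $h$ is a standing assumption of that paper; the version in Section~\ref{sec:hom} assumes less.

\begin{theorem}\label{thm:main}
Assume ETH. For every $d>0$ there is $c=c(d)>0$ with the following property. If $h$ is non-decreasing and time-constructible and $3\le h(n)\le n^d$, then \GH on instances with $|V(G)|=n$ and $|V(H)|\le h(n)$ cannot be solved in time $\cO(2^{cn\log h(n)})$.
\end{theorem}

Their bound for \SI follows by their own short argument, which we include.

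\begin{theorem}\label{thm:si}
Assume ETH. There is $c>0$ such that \SI on two $n$-vertex graphs cannot be solved in time $\cO(2^{cn\log n})$.
\end{theorem}

Both theorems come from one reduction. Call a 3-CNF formula \emph{sparse} if every variable occurs in at most three clauses.

\begin{theorem}\label{thm:red}
Given a sparse formula with $N$ variables and an integer $r\ge1$, one can construct, in time polynomial in $N$ and $2^r$, graphs $G$ and $H$ with
\[
|V(G)|\le 28N/r+2^{20r}\qquad\text{and}\qquad |V(H)|\le 2^{20r}
\]
such that the formula is satisfiable if and only if $G\to H$. The graph $H$ depends only on~$r$.
\end{theorem}

In October 2026 two refutations of ETH were announced; see \citet{OpenAI} and the account of the \citet{MIT}. They would make every consequence of ETH vacuously true, and we make no use of them. Theorem~\ref{thm:red} involves no hypothesis and keeps its content, as we explain in Section~\ref{sec:con}.

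\paragraph{Methods}
We keep the plan of \citet{CFG}: compress a sparse instance into an instance of \LGH, and then remove the lists. We also keep two of their devices. A vertex of the target carries a vector indexed by the labels of its neighbors, and a list is enforced by auxiliary vertices that each exclude one image. The two difficult steps are replaced.

In the first step, Cygan et al.\ join groups of vertices directly to one another. The groups must then be chosen so that any two share at most one edge and the square of the grouped graph can be colored with $\cO(r)$ labels. This takes a coloring that balances both the color classes and the edges between every pair of classes, followed by further colorings of auxiliary graphs. We split the variables \emph{arbitrarily} and let the parts communicate through groups of clauses. Grouping constraints by greedy coloring appears in \citet{BKPSW} and \citet{BCKM}, and both have a counterpart of condition~(b) in Lemma~\ref{lem:pack}. The point here is to combine it with condition~(a). Then an edge has to compare only one symbol, which keeps the target small. Moreover, (a) supplies all the balance that is needed to obtain~(b).

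In the second step, Cygan et al.\ build a chain of cliques joined to $5$-cycles and trace the image of each piece. We make the entire target a vertex-critical graph, so that all its endomorphisms are automorphisms, and no images have to be traced. The principles behind this are classical. Critical graphs are cores \citep{HN}, their link with matchings in the complement goes back to \citet{Gallai}, and attaching a copy of a core is the standard way to simulate constants \citep{BJK}.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:lemmata} proves Theorem~\ref{thm:red}, Section~\ref{sec:lower} derives Theorems~\ref{thm:main} and~\ref{thm:si}, and Section~\ref{sec:con} closes with two questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs}
Graphs are finite, undirected and simple. Logarithms are binary, and $[k]=\{1,\dots,k\}$. We write $N_F[S]$ for the set of vertices of a graph $F$ that lie in $S$ or have a neighbor in~$S$. If all degrees in a graph are less than $k$, the greedy algorithm colors it properly with $k$ colors.

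\paragraph{Homomorphisms and list homomorphisms}
In \LGH every vertex $v$ of $G$ comes with a list $\cL(v)\subseteq V(H)$, and we ask for a homomorphism that maps each $v$ into $\cL(v)$. We call an instance \emph{bipartite} if $G$ and $H$ are given with bipartitions $(U,W)$ and $(X,Y)$ such that $\cL(u)\subseteq X$ for $u\in U$ and $\cL(w)\subseteq Y$ for $w\in W$.

An \emph{endomorphism} is a homomorphism from a graph to itself. A surjective endomorphism permutes the vertices, hence also the edges, so it is an automorphism.

\paragraph{Exponential Time Hypothesis}
ETH asserts that for some $\varepsilon>0$ no algorithm solves \SAT with $N$ variables in time $\cO(2^{\varepsilon N})$. We use it only through the following standard fact.

\begin{proposition}[\citealp{IPZ,Tovey}]\label{prop:eth}
Assume ETH. There is $q>0$ such that neither \textsc{3-Coloring} of $N$-vertex graphs nor satisfiability of sparse formulas with $N$ variables can be decided in time $\cO(2^{qN})$.
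\end{proposition}

Impagliazzo et al.\ prove this for \textsc{3-Coloring}, and for \SAT measured by the number $m$ of clauses. To make a formula sparse, replace the occurrences of each variable $x$ by new variables $x_1,\dots,x_k$ and add the implications $x_1\Rightarrow x_2,\ \dots,\ x_k\Rightarrow x_1$. The result has at most $3m$ variables. We write every clause as an ordered triple of literals, repeating a literal if necessary.

\section{Auxiliary Lemmata}\label{sec:lemmata}

\subsection{Greedy Colorings}

Fix a sparse formula with $N$ variables and an integer $r\ge1$, and put $s=\lceil N/r^2\rceil$. Distribute the variables arbitrarily among $rs$ \emph{blocks} of size at most $r$, and arrange the blocks in $r$ \emph{rows} of $s$ blocks each. A clause \emph{touches} a block, or a row, if one of its variables lies there. The clauses will be distributed among \emph{boxes}, which are arranged in $9r$ \emph{columns} of $3s$ boxes each. Blocks and boxes may be empty.

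\begin{lemma}\label{lem:pack}
In polynomial time one can put every clause into a box so that
\begin{enumerate}
\item[(a)] distinct clauses touching the same block lie in different columns;
\item[(b)] distinct clauses touching the same row lie in different boxes.
\end{enumerate}
\end{lemma}

\begin{proof}
A block is touched by at most $3r$ clauses, so a clause shares a block with fewer than $9r$ other clauses. Greedy coloring therefore assigns columns to the clauses so that (a) holds.

Now consider the clauses of one column. By~(a), each block is touched by at most one of them, so each row is touched by at most $s$ of them. Hence each of them shares a row with fewer than $3s$ others, and greedy coloring assigns them to the $3s$ boxes of the column so that (b) holds.
\end{proof}

\subsection{Reductions}

In the first reduction, the vertices of $H$ are the possible rows and columns of an $r\times 9r$ matrix with entries in~$[3]$. A row and a column are adjacent if they agree where they cross. An entry tells which of the three literals of a clause is to be true.

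\begin{lemma}[\SAT $\to$ \LGH]\label{lem:list}
Given a sparse formula with $N$ variables and an integer $r\ge 1$, one can construct, in time polynomial in $N$ and $2^r$, an equivalent bipartite instance $(G,H,\cL)$ of \LGH with $|V(G)|\le 28(N/r+r)$ and $|V(H)|\le 2r\cdot3^{9r}$. The graph $H$ and its bipartition depend only on~$r$.
\end{lemma}

\begin{proof}
\emph{The graphs.}
Apply Lemma~\ref{lem:pack}. The vertices of $G$ are the $rs$ blocks and the $27rs$ boxes. A block is adjacent to a box if some clause in the box touches the block. The two sides of $H$ are
\[
X=\{(i,f): i\in[r],\ f\colon[9r]\to[3]\},\qquad
Y=\{(j,g): j\in[9r],\ g\colon[r]\to[3]\},
\]
and $(i,f)\in X$ is adjacent to $(j,g)\in Y$ if $f(j)=g(i)$.

\emph{The lists.}
Say that $f$ \emph{selects} the $f(j)$-th literal of every clause in column $j$, for each $j\in[9r]$.
\begin{itemize}
\item The list of a block $B$ in row $i$ consists of those $(i,f)\in X$ for which some assignment to $B$ makes true all literals that are selected by $f$ and have their variable in~$B$.
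\item The list of a box $Q$ in column $j$ consists of those $(j,g)\in Y$ such that, for each clause $C$ in~$Q$, the function $g$ is constant on the rows touched by~$C$.
\end{itemize}
The size bounds are immediate, and the lists can be computed by exhaustive search within the stated time.

\emph{Correctness.}
Given a satisfying assignment, let $t(C)\in[3]$ be the position of a true literal in each clause~$C$. Map a block $B$ in row $i$ to $(i,f)$, where $f(j)=t(C)$ if a clause $C$ in column $j$ touches~$B$. Map a box $Q$ in column $j$ to $(j,g)$, where $g(i)=t(C)$ if a clause $C$ in $Q$ touches row~$i$. The clause $C$ is unique, by (a) in the first case and by (b) in the second. Set all other values to~$1$. The selected literals with variable in $B$ are true, and $g$ equals $t(C)$ on all rows touched by a clause $C$ in $Q$, so the lists are respected. If $B$ and $Q$ are adjacent because of a clause $C$, then $f(j)=t(C)=g(i)$, so their images are adjacent.

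Conversely, take a list homomorphism. For each block choose an assignment witnessing that its image is in its list, and combine these assignments. Consider a clause $C$, and let its box $Q$ be mapped to $(j,g)$. Let $t$ be the common value of $g$ on the rows touched by $C$. Let $B$ be the block containing the variable of the $t$-th literal of $C$, and let $B$ be mapped to $(i,f)$. Since $B$ is adjacent to $Q$, we have $f(j)=g(i)=t$. Thus $f$ selects this literal, so the literal is true and $C$ is satisfied.
\end{proof}

\begin{lemma}[\LGH $\to$ \GH]\label{lem:nolist}
Given a bipartite instance $(G,H,\cL)$ of \LGH with $|V(H)|=p\ge1$, one can construct in polynomial time an equivalent instance $(G',H')$ of \GH with $|V(H')|=4p+1$ and $|V(G')|=|V(G)|+4p+1$. The graph $H'$ depends only on $H$ and its bipartition $(X,Y)$.
\end{lemma}

\begin{proof}
\emph{Constructing $H'$.}
Define a graph $F$ as follows. Start with the vertex set $V(H)$, and join $x\in X$ to $y\in Y$ whenever $xy\notin E(H)$. Add a vertex $z$. For every $x\in V(H)$, add three vertices $a_x,b_x,c_x$ and the $5$-cycle
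\[
z - a_x - x - b_x - c_x - z .
\]
Let $H'$ be the complement of $F$. Between $X$ and $Y$, the graphs $H'$ and $H$ have the same edges.

\emph{Every endomorphism of $H'$ is an automorphism.}
The graph $F$ has no triangle. Indeed, each of $a_x,b_x,c_x$ has just two neighbors, which are non-adjacent, and deleting all these vertices leaves a bipartite graph. So an independent set of $H'$ contains at most two of its $4p+1$ vertices, and $H'$ is not $2p$-colorable.

Let $w$ be any vertex. Delete $w$ from one of the $p$ added cycles that contains it, and delete $z$ from all the others. This partitions the vertices of $F-w$ into $p$ paths on four vertices, and hence into $2p$ edges of~$F$. So $H'-w$ is $2p$-colorable, and there is no homomorphism from $H'$ to $H'-w$. Thus every endomorphism of $H'$ is surjective, and therefore an automorphism.

\emph{Constructing $G'$.}
Take the disjoint union of $G$ and a copy of $H'$, and join each $v\in V(G)$ to all vertices of
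\[
S(v)=\{z\}\cup\{c_x: x\in V(H)\}\cup\{b_x: x\in V(H)\setminus\cL(v)\}.
\]
The set $N_F[S(v)]$ consists of $z$, all the vertices $a_x,b_x,c_x$, and $V(H)\setminus\cL(v)$. Passing to the complement, we see that
\begin{equation}\label{eq:common}
\text{the common neighbors of $S(v)$ in $H'$ are exactly the vertices of $\cL(v)$.}
\end{equation}

\emph{Correctness.}
By \eqref{eq:common}, a list homomorphism from $G$ to $H$, together with the identity on the copy of $H'$, is a homomorphism from $G'$ to $H'$. Conversely, let $\psi$ be a homomorphism from $G'$ to~$H'$. Its restriction $\alpha$ to the copy of $H'$ is an automorphism, so $\alpha^{-1}\circ\psi$ is a homomorphism that is the identity on this copy. By \eqref{eq:common}, it maps each $v\in V(G)$ into $\cL(v)$. Hence it maps each edge of $G$ to an edge of $H'$ between $X$ and $Y$, that is, to an edge of~$H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
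Apply Lemma~\ref{lem:list} and then Lemma~\ref{lem:nolist}. The size bounds hold because $p\le 2r\cdot 3^{9r}$ gives $28r+4p+1\le 9r\cdot3^{9r}\le 3^{11r}\le 2^{20r}$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

It remains to choose $r$.

\subsection{Graph Homomorphism}\label{sec:hom}

Increasing $d$ only admits more functions $h$, so we may take $d$ to be a positive integer. In place of time-constructibility we need only that
\begin{equation}\label{eq:reg}
h(n)\text{ is computable in time }n^{\cO(1)},\quad\text{and}\quad h(n+1)\le h(n)^{2d}\text{ for all large }n.
\end{equation}
Every time-constructible $h$ with $3\le h(n)\le n^d$ satisfies \eqref{eq:reg}.\footnote{By definition, some machine computes $h(n)$ from $1^n$ in $\cO(h(n))$ steps. If it always reaches the end of its input, then $h(n)=\Omega(n)$, so $h(n+1)\le(n+1)^d\le h(n)^{2d}$ for large $n$. Otherwise it halts on some $1^n$ without seeing the end, and $h$ is constant from that $n$ on.} So do sublinear functions such as $\lceil n^{\varepsilon}\rceil$, $\lceil\log n\rceil$ and $\lceil\log\log n\rceil$.

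\begin{theorem}[Theorem~\ref{thm:main}, general form]\label{thm:general}
Assume ETH, let $q$ be as in Proposition~\ref{prop:eth}, let $d$ be a positive integer, and put $c=q/(18000d^2)$. If $h$ is non-decreasing, $3\le h(n)\le n^d$, and \eqref{eq:reg} holds, then \GH on instances with $|V(G)|=n$ and $|V(H)|\le h(n)$ cannot be solved in time $\cO(2^{cn\log h(n)})$.
\end{theorem}

\begin{proof}
Suppose that an algorithm $\mathcal A$ achieves this time. Put $r(n)=\lfloor(\log h(n))/(40d)\rfloor$, so that
\[
2^{20r(n)}\le h(n)^{1/(2d)}\le\min\{h(n),\sqrt n\}.
\]
If $r(n)=0$ for all $n$, then $\mathcal A$ with $H=K_3$ solves \textsc{3-Coloring} in time $\cO(2^{40dcn})$, contrary to Proposition~\ref{prop:eth}. Hence $r(n)\ge1$ for all large~$n$.

Given a sparse formula with a large number $N$ of variables, find the least $n$ with $n\,r(n)\ge56N$. This $n$ is at most $56N$ and tends to infinity with~$N$. Theorem~\ref{thm:red} with $r=r(n)$ gives, in polynomial time, an equivalent instance with $|V(H)|\le h(n)$ and $|V(G)|\le n/2+\sqrt n\le n$. Add isolated vertices to $G$ until it has $n$ vertices, and run~$\mathcal A$. Using \eqref{eq:reg}, then $r(n-1)\ge1$, and then the minimality of $n$, we get
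\[
n\log h(n)\le 4d(n-1)\log h(n-1)\le 320d^2(n-1)\,r(n-1)<18000d^2N .
\]
So the formula is decided in time $\cO(2^{qN})$, again contrary to Proposition~\ref{prop:eth}.
\end{proof}

\begin{remark}
The inequality in \eqref{eq:reg} serves only to ensure that every large $N$ has an $n$ with $n\log h(n)=\Theta(N)$. The proof of \citet{CFG} needs this too, since it defines $n$ by such a relation. If the inequality is dropped, the algorithm above still runs in time $\cO(2^{qN})$ for the infinitely many sizes $N=\lfloor n\,r(n)/56\rfloor$. Thus functions with arbitrary jumps are covered as well if the hardness in Proposition~\ref{prop:eth} is assumed at all large sizes.
\end{remark}

\subsection{Subgraph Isomorphism}

The passage to subgraphs by guessing the sizes of preimages is due to \citet{CFG}.

\begin{proof}[Proof of Theorem~\ref{thm:si}]
Apply Theorem~\ref{thm:red} to a sparse formula with $N$ variables, where $N$ is large, taking $r=\lfloor(\log N)/40\rfloor$. Then $|V(H)|\le\sqrt N$ and $n:=|V(G)|=\cO(N/\log N)$. For each vector $k=(k_x)_{x\in V(H)}$ of non-negative integers with sum $n$, form an $n$-vertex graph $H_k$ with $k_x$ copies of each vertex $x$, two copies being adjacent when their originals are.

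A homomorphism from $G$ to $H$ whose preimages have sizes $k_x$ lifts to an injective homomorphism from $G$ to $H_k$. Conversely, $H_k\to H$ for every~$k$. So the formula is satisfiable if and only if some $(G,H_k)$ is a yes-instance of \SI. There are at most $2^{n+|V(H)|}=2^{\cO(N/\log N)}$ vectors $k$, and $n\log n=\cO(N)$. An algorithm with running time $\cO(2^{cn\log n})$ would therefore decide the formula in time $2^{\cO(cN)+\cO(N/\log N)}$. For small enough $c$ this contradicts Proposition~\ref{prop:eth}.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:con}

The tight bound for \GH needs neither a balanced grouping nor a chain of gadgets. Like the original reduction, ours remains informative without ETH. The last proof shows that a $2^{\cO(|V(G)|+|V(H)|)}$-time algorithm for either problem would solve \SAT with $m$ clauses in time $2^{\cO(m/\log m)}$. The announced subexponential algorithms save only a factor of about $\sqrt{\log m}$ in the exponent \citep{MIT}.

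\paragraph{Two questions}
\begin{itemize}
\item Lemma~\ref{lem:pack} depends on sparsity. Is there an equally simple reduction from a dense problem such as $k\times k$ \textsc{Clique} that produces graphs with $\cO(k)$ vertices?
\item \citet{CFG} also state a variant of Theorem~\ref{thm:main} for locally injective homomorphisms, which we have not treated. Lemma~\ref{lem:nolist} joins $z$ to all of $G$, so it does not preserve local injectivity. Does it have a comparably short analogue that does?
\end{itemize}

\end{document}
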